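\documentclass[letterpaper, 12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\A{\mathcal{A}}
\def\I{\mathcal{I}}
\def\P{\mathcal{P}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\title{The random Sperner theorem without containers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\P(n,p)$ be the random family which includes each subset of $[n]$ independently with probability $p$. Balogh, Mycroft and Treglown proved that if $t$ is a fixed positive integer and $pn^t\to\infty$, then with high probability no antichain in $\P(n,p)$ has more than $(t+o(1))p\binom{n}{\lfloor n/2\rfloor}$ members. The case $t=1$ had been conjectured by Osthus. In this note we give a short proof from first principles, for all $t$. It consists of a count along one chain, an integration and Markov's inequality, and needs no containers, supersaturation theorem or Chernoff bound. The same argument recovers their estimate for the number of antichains of a given size.
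\end{abstract}

Let $[n]:=\{1,\dots,n\}$, with $[0]:=\emptyset$, and let $\P(n)$ be the family of all subsets of $[n]$. Two sets are \emph{comparable} if one contains the other (so each set is comparable with itself), and an \emph{antichain} is a family in which no two distinct sets are comparable. By Sperner's theorem~\cite{sperner}, the maximum size of an antichain in $\P(n)$ is $m:=\binom{n}{\lfloor n/2\rfloor}$. Form $\P(n,p)$ by keeping each member of $\P(n)$ independently with probability $p$. About $pm$ sets of a middle layer are kept, and once $pn$ is large no antichain does much better.

\begin{theorem}[Balogh, Mycroft and Treglown~\cite{bmt}; Collares Neto and Morris~\cite{cm}]\label{main}
Given $\eps>0$, there is a constant $C$ such that, whenever $p>C/n$, with high probability every antichain in $\P(n,p)$ has at most $(1+\eps)pm$ members.
\end{theorem}
(An event holds \emph{with high probability} if its probability is $1-o(1)$ as $n\to\infty$.)

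The study of $\P(n,p)$ goes back to R\'enyi~\cite{renyi}, and that of its largest antichains to Kohayakawa and Kreuter~\cite{kk}. Osthus~\cite{osthus} obtained the conclusion of Theorem~\ref{main} for $pn/\log n\to\infty$. He conjectured that the logarithm is unnecessary, and showed that the order $1/n$ cannot be lowered. Both~\cite{bmt} and~\cite{cm} settle his conjecture by combining a supersaturation theorem with the container method~\cite{container1,container2}. Noel, Scott and Sudakov~\cite{nss} later extended this approach to other posets, and showed that the supersaturation theorem of Kleitman~\cite{kleitman} used in~\cite{bmt} can be replaced by a random chain argument. For exact results when $p$ is constant, see~\cite{bk,yang}.

Our aim is a simpler proof of the general result of~\cite{bmt}, of which Theorem~\ref{main} is the case $t=1$.

\begin{theorem}[Balogh, Mycroft and Treglown~\cite{bmt}]\label{main2}
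Given $\eps>0$ and $t\in\mathbb N$, there is a constant $C$ such that, whenever $p>C/n^t$, with high probability every antichain in $\P(n,p)$ has at most $(1+\eps)pmt$ members.
\end{theorem}

A few more lines give the accompanying counting result.

\begin{prop}[Balogh, Mycroft and Treglown~\cite{bmt}]\label{count}
If $t\in\mathbb N$ is fixed and $m/n^t\ll s\ll m/n^{t-1}$, then $\P(n)$ contains $\binom{(t+o(1))m}{s}$ antichains of size $s$.
\end{prop}

Both statements will follow from an upper bound on the polynomial
\[
Z(\lambda):=\sum_{\A}\lambda^{|\A|},
\]
where $\A$ runs over all antichains in $\P(n)$, including the empty one. As in the `occupancy method' of Davies, Jenssen, Perkins and Roberts~\cite{djpr}, we bound the derivative of $\log Z$ by looking locally at a random antichain, and then integrate.

For $\lambda>0$, let $\I$ be the random antichain with $\Pr(\I=\A)=\lambda^{|\A|}/Z(\lambda)$. Its distribution is unchanged if we permute $[n]$, or replace every set by its complement. Call a set $A\subseteq[n]$ \emph{free} if it is comparable with no member of $\I$, and let $X$ be the number of free sets in the chain $[0]\subset[1]\subset\dots\subset[n]$. Adding $A$ is a bijection from the antichains for which $A$ is free to those which have $A$ as a member, and it multiplies probabilities by $\lambda$. Thus $\Pr(A\in\I)=\lambda\Pr(A\text{ is free})$, and so
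\begin{equation}\label{derivative}
\frac{Z'(\lambda)}{Z(\lambda)}=\frac{\E|\I|}{\lambda}=\sum_{k=0}^n\binom nk\Pr([k]\text{ is free})\leq m\,\E X.
\end{equation}
Write $d_j:=\binom{\lceil n/2\rceil}{j}$. The next lemma is the main step.

\begin{lemma}\label{chain}
For every $\lambda>0$ and every integer $1\leq j\leq n/2$ we have $\E X\leq j+\dfrac{2}{\lambda d_j}$.
\end{lemma}

The idea is that a free set $[k]$ with many free supersets $j$ layers higher can, in many ways, be made to lie below exactly one member of the antichain, at distance $j$. At most one set of the chain can be in that position.

\begin{proof}[Proof of Lemma~\ref{chain}]
For $0\leq k\leq n-j$, let $q_k$ be the probability that two given sets $A\subset B$ of sizes $k$ and $k+j$ are both free. By symmetry this does not depend on the choice of $A$ and $B$, and taking complements shows that $q_k=q_{n-j-k}$.

If $A\subseteq S\subseteq B$, then any set comparable with $S$ is comparable with $A$ or with $B$. So the free sets in our chain are consecutive. In particular, for all but at most $j$ of the free sets $[k]$, the set $[k+j]$ is also a free member of the chain. Hence
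\begin{equation}\label{pairs}
\E X\leq j+\sum_{k=0}^{n-j}q_k\leq j+2\sum_{0\leq k\leq (n-j)/2}q_k.
\end{equation}

For $0\leq k\leq (n-j)/2$, let $E_k$ be the event that exactly one member of $\I$ contains $[k]$, and that this member has size $k+j$. These events are pairwise disjoint: if $k<\ell$ and $E_\ell$ holds, then $[k]$ is contained in a member of $\I$ of size $\ell+j$, so $E_k$ fails.

Let $B$ be one of the $\binom{n-k}{j}\geq d_j$ supersets of $[k]$ of size $k+j$. If we add $B$ to an antichain for which $[k]$ and $B$ are both free, we obtain an antichain in which $B$ is the only member containing $[k]$. This map is injective and multiplies probabilities by $\lambda$. So with probability at least $\lambda q_k$, the set $B$ is the only member of $\I$ containing $[k]$. Summing over $B$ gives $\Pr(E_k)\geq\lambda d_jq_k$, and therefore
\[
\lambda d_j\sum_{0\leq k\leq (n-j)/2}q_k\leq\sum_{0\leq k\leq (n-j)/2}\Pr(E_k)\leq1.
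\]
Together with~\eqref{pairs}, this proves the lemma.
\end{proof}

Integrating gives the bound on $Z$ that we need.

\begin{corollary}\label{partition}
For every $\lambda>0$ and every integer $1\leq t\leq n/4$ we have
\[
\log Z(\lambda)\leq\left(1+\frac{16}{\sqrt{\lambda td_t}}\right)\lambda mt.
\]
\end{corollary}

\begin{proof}
Put $x:=16t/(\lambda d_t)$, and note that $d_{t+1}/d_t=(\lceil n/2\rceil-t)/(t+1)\geq n/(8t)$. Lemma~\ref{chain} with $j=t$ and with $j=t+1$, and the trivial bound $X\leq n+1$, give
\[
\E X-t\leq\min\{x,\ 1+x/n,\ n\}\leq2\sqrt x.
\]
(For the last step use the first term if $x\leq1$, the second if $1\leq x\leq n^2$, and the third if $x\geq n^2$.) By~\eqref{derivative}, it follows that $(\log Z)'(\lambda)\leq mt+8m\sqrt{t/(\lambda d_t)}$ for all $\lambda>0$. As $Z(0)=1$, integration yields $\log Z(\lambda)\leq\lambda mt+16m\sqrt{\lambda t/d_t}$, as claimed.
\end{proof}

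The use of two values of $j$ is what remains of the two phases of the container algorithm in~\cite{bmt}. Without the case $j=t+1$ the error term would pick up a factor $\log n$, the same loss as in~\cite{osthus}.

\begin{proof}[Proof of Theorem~\ref{main2}]
We may assume that $\eps\leq1$ and $n\geq4t$. Set $\delta:=\eps/4$ and $C:=256(2t)^t/\delta^3$. Since $d_t\geq(n/2t)^t$ and $p>C/n^t$, we have $\delta ptd_t\geq(16/\delta)^2$. So Corollary~\ref{partition} gives
\[
\log Z(\delta p)\leq(\delta+\delta^2)pmt.
\]
Let $w$ be the size of a largest antichain in $\P(n,p)$, and let $Y$ be the sum of $\delta^{|\A|}$ over all antichains $\A\subseteq\P(n,p)$. A given antichain $\A$ lies in $\P(n,p)$ with probability $p^{|\A|}$, so $\E Y=Z(\delta p)$. On the other hand, the subfamilies of a largest antichain alone contribute $(1+\delta)^w$ to $Y$. Since
\[
(1+\eps)\log(1+\delta)\geq\frac{(1+4\delta)\delta}{1+\delta}\geq\delta+2\delta^2,
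\]
Markov's inequality shows that
\[
\Pr\big(w\geq(1+\eps)pmt\big)\leq\frac{Z(\delta p)}{(1+\delta)^{(1+\eps)pmt}}\leq e^{-\delta^2pmt}.
\]
This tends to $0$, because $p>C/n^t$ and $m\geq2^n/(n+1)$.
\end{proof}

It remains to count the antichains of a given size.

\begin{proof}[Proof of Proposition~\ref{count}]
Let $N$ be the number of antichains of size $s$, and take $\lambda:=s/(mt)$. Then $s\to\infty$ and $\lambda d_t\to\infty$, so Corollary~\ref{partition} and Stirling's formula give
\[
N\leq\frac{Z(\lambda)}{\lambda^{s}}\leq e^{(1+o(1))s}\left(\frac{mt}{s}\right)^s=\frac{((t+o(1))m)^s}{s!}.
\]
For the lower bound we use the greedy construction from~\cite{bmt}. Take $t$ consecutive layers of $\P(n)$, one of which is a middle layer. They contain $(t-o(1))m$ sets, each comparable with $O(n^{t-1})$ of them. Choose $s$ pairwise incomparable sets from these layers one at a time. As $sn^{t-1}=o(m)$, there are $(t-o(1))m$ options at every step, so $N\geq((t-o(1))m)^s/s!$. The result follows, since $s=o(m)$ and $(M-s)^s\leq s!\binom Ms\leq M^s$ for all $M\geq s$.
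\end{proof}

We close by comparing this argument with earlier ones. The proof in~\cite{bmt} quotes Kleitman's theorem, builds containers by a two-phase algorithm, and then takes a union bound over them using the Chernoff bound. Here the only trace of supersaturation is~\eqref{pairs}, and the construction and counting of containers are replaced by the disjointness of the events $E_k$. To our knowledge this use of the events $E_k$ is new; the other ingredients are familiar. Passing to a single chain, as in~\eqref{derivative}, is the idea of Lubell's proof~\cite{lubell} of Sperner's theorem, and comparable pairs are counted along chains in~\cite{das,dgks,nss}. The local analysis of a random independent set, which underlies~\cite{djpr}, appears already in work of Shearer~\cite{shearer}. Deducing a random extremal result from a count of independent sets by a first moment calculation is also standard (see, for example,~\cite{container1}). Finally, Jenssen, Malekshahian and Park~\cite{jmp} used containers and the cluster expansion to study $Z(\lambda)$ much more precisely when $\lambda$ is at least a large constant times $\log^2n/\sqrt n$. Theorem~\ref{main2} requires values of $\lambda$ of order $n^{-t}$, well below that range.

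\end{document}
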